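# Dephasing of the exponential ramp at fixed coupling, without breaking of unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Galitski proposed that interactions remove the exponential ramp from the spectral form factor $K(\eta,t)=\langle|\mathrm{Tr}\,e^{-(\eta+it)H}|^2\rangle$ of $N$ fermionic modes with random-matrix hopping, and that this requires a spontaneous breaking of unitarity. We obtain rigorous large-$N$ asymptotics for their Hamiltonian at fixed $t$, with a nonrandom traceless interaction of small, $N$-independent strength. The form factor reduces to an integral over $m\approx2t/\pi$ classical spins. Their energy is a Boltzmann collision integral plus an explicit band-edge term. This yields the crossover function and the masses of the soft modes. For all large times in an explicit periodic set, we prove that the dominant saddle connects the two replicas and differs from the one assumed before. At these times the ramp factor $N^m$ collapses to $N$ already at $\eta=0$, and the limits $\eta\to0$ and $N\to\infty$ commute.

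---

Free fermions in a chaotic medium have a conserved occupation number for every single-particle level. Weak collisions are expected to destroy all of these laws except the conservation of charge and energy. How does this loss show up in the many-body spectrum, and can a closed system achieve it by itself?

The noninteracting problem is well understood. Its spectral form factor (SFF) has an exponential ramp [1–3], which comes from a large manifold of saddle points [2]. Winer, Jian and Swingle argued from symmetry that interactions shrink this manifold to the time shift of the double-cone saddle [2,4]. Liao and Galitski studied the interacting problem in a perturbative $\sigma$-model [5,6]. In Ref. [5] a small inverse temperature $\eta$ selects a "standard" saddle point of the free action. The soft modes around it then gain a mass, which is defined by a self-consistent equation. None of these works controls its errors or determines which saddle dominates once the interaction is present. Proofs of a ramp exist for special circuits [7] and a specially designed Hamiltonian [8]. Cluster expansions for Sachdev–Ye–Kitaev models control a disc of high complex temperatures [9].

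This Letter treats the model of Ref. [5] without uncontrolled approximations. We study

$$K(\eta,t)=\big\langle \mathrm{Tr}\,e^{-(\eta+it)H}\;\mathrm{Tr}\,e^{-(\eta-it)H}\big\rangle ,\tag{1}$$

and write $K_0(t)$ for its value at $\eta=0$ without interactions. Our central result concerns translation-invariant interactions of any sufficiently small strength $g\ne0$, at the long times specified below:

$$K_0(t)\asymp N^{m}e^{Nf_0},\qquad K(\eta,t)\asymp N\,e^{Nf(\eta)} .\tag{2}$$

Here $m\approx2t/\pi$, the rates $f_0$ and $f$ do not depend on $N$, and $f$ is analytic at $\eta=0$. The symbol $\asymp$ means equality up to factors bounded above and below as $N\to\infty$. The factor $N^m$ is the exponential ramp.

The Hamiltonian is

$$H=\sum_{ij}\psi_i^\dagger h_{ij}\psi_j+\frac g2\sum_{ijkl}V_{ij;kl}\,\psi_i^\dagger\psi_j^\dagger\psi_k\psi_l .\tag{3}$$

The matrix $h$ is drawn from the Gaussian unitary ensemble with weight $e^{-N\,\mathrm{tr}\,h^2/2}$. The tensor $V_{ij;kl}=-V_{ji;kl}=V^*_{kl;ij}$ is fixed and obeys

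$$\max_i\sum_{jkl}|V_{ij;kl}|\le1,\qquad \sum_jV_{ij;jl}=0,\qquad w\equiv\frac1N\sum_{ijkl}|V_{ij;kl}|^2\ge w_0>0 .\tag{4}$$

The first condition makes the interaction extensive. The second removes its Hartree–Fock part, which is a one-body operator in each charge sector. We call $V$ *periodic* if it is a fixed translation-invariant, finite-range interaction on a ring. Examples are multiples of $\sum_xn_x(n_{x+1}-n_{x+2})$ and $\sum_x\psi_x^\dagger\psi_{x+1}^\dagger\psi_{x+2}\psi_{x+3}+\mathrm{h.c.}$

Let $\varepsilon$ run over the odd multiples of $\pi/t$. We assume that $t>\pi/2$ and that no $\varepsilon$ equals the band edge $2$. Let $m$ be the number of energies with $|\varepsilon|<2$. For these, put

$$R_\varepsilon=-\varepsilon/2,\qquad r_\varepsilon=\sqrt{1-\varepsilon^2/4}.$$

Outside the band, put $r_\varepsilon=0$ and let $R_\varepsilon$ be the root of $R^2+\varepsilon R+1=0$ with $|R|<1$.

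Each energy in the band carries a unit vector $\mathbf S_\varepsilon$, with components $s_\varepsilon=S^z_\varepsilon$ and $S^\pm_\varepsilon=\sqrt{1-s_\varepsilon^2}\,e^{\pm i\varphi_\varepsilon}$. The standard saddle of Ref. [5] is $s_\varepsilon=\mathrm{sgn}\,\varepsilon$. Define

$$M(S)=\frac2t\sum_\varepsilon\varepsilon\,r_\varepsilon s_\varepsilon,\qquad 
W(S)=\frac1{t^2}{\sum}'\Big[r_1r_2r_3r_4\,S_1^+S_2^+S_3^-S_4^--\mathrm{Re}\prod_{j=1}^4(R_j+ir_js_j)\Big].\tag{5}$$

The primed sum runs over all energies with $\varepsilon_1+\varepsilon_2=\varepsilon_3+\varepsilon_4$. It converges absolutely by Young's inequality.

Put $E=\eta M+g^2wW$. Let $\bar E$ be the maximum of $\frac12\mathrm{Re}[E(S)+E(S')]$ over pairs in which $S'$ arises from $S$ by reversing a nonempty set of spins that lie at the poles. Let $dS$ be the uniform probability measure on $(S^2)^m$.

**Theorem 1.** *There is a complex neighborhood $\mathcal U$ of $(S^2)^m$ with the following property. For every $\delta>0$ there are $g_0,C,N_0$, depending only on $t$ and $\delta$, such that for $N\ge N_0$, real $|g|\le g_0$ and complex $|\eta|\le g_0$,*

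$$\frac{K(\eta,t)}{K_0(t)}=\int dS\,P(S)\,e^{N\Psi(S)}+\mathcal R,\qquad |\mathcal R|\le\frac CN\,e^{N[\bar E+\delta(|\eta|+g^2)]}.\tag{6}$$

*The functions $P$ and $\Psi$ are holomorphic in $S\in\mathcal U$ and in $\eta$. They are invariant under $\varphi_\varepsilon\to\varphi_\varepsilon+\alpha+\varepsilon\tau_0$. On $\mathcal U$,*

$$|\Psi-E|\le\delta(|\eta|+g^2),\qquad|P-1|\le C(|\eta|+g^2+N^{-1}).$$

Since $\delta$ is arbitrary, a first consequence is the exact crossover function. If $N\eta\to\xi$ and $Ng^2w\to\gamma$, then

$$\frac{K(\eta,t)}{K_0(t)}\longrightarrow\int dS\;e^{\xi M(S)+\gamma W(S)} .\tag{7}$$

At $\gamma=0$ this is $\prod_\varepsilon\sinh(\xi c_\varepsilon)/(\xi c_\varepsilon)$, with $c_\varepsilon=2\varepsilon r_\varepsilon/t$. The order parameter $N^{-1}\partial_\eta\ln K$ therefore changes sign, by a finite amount, across a window $\eta\sim1/N$. So the sensitivity to the order of limits is already a property of free fermions. Equation (6) also shows that the field $\eta M$ competes with $g^2wW$. When $|\eta|\ll g^2$, the saddle is chosen by the interaction.

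To find that saddle, introduce $x_\varepsilon=\sqrt{(1+s_\varepsilon)/2}\;e^{i\varphi_\varepsilon}$ and $y_\varepsilon=\sqrt{(1-s_\varepsilon)/2}$, and set

$$\mathcal C(S)=\frac8{t^2}{\sum}'r_1r_2r_3r_4\,\big|x_1x_2y_3y_4-y_1y_2x_3x_4\big|^2 .\tag{8}$$

This is a Boltzmann collision integral for the occupations $y_\varepsilon^2$, with the phases as conjugate variables. It is typically of order $t$. Away from the poles it vanishes exactly when $x_\varepsilon/y_\varepsilon$ is a geometric sequence, that is, for Fermi–Dirac occupations and phases linear in $\varepsilon$.

Define also

$$\chi(t)=e^{-3\pi i/4}\sum_{l\ge1}\frac{(-1)^le^{2ilt}}{l^{3/2}},\qquad \mathcal T=\{t:\ 0\le-3\,\mathrm{Re}\,\chi(t)\le\mathrm{Im}\,\chi(t)\}.\tag{9}$$

The set $\mathcal T$ is $\pi$-periodic and contains an interval in every period.

**Theorem 2.** *At every $t$,*

$$W(S)=W_*-\mathcal C(S)-\mathcal B[s].\tag{10}$$

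*The constant $W_*$ and the quadratic form $\mathcal B$ are given in Eq. (S9), and both are $O(t^{-1/2})$ uniformly in $S$. There is a $t_1$ such that for $t\in\mathcal T$ and $t\ge t_1$, the maximum of $W$ is attained exactly on the torus*

$$s_\varepsilon=0,\qquad\varphi_\varepsilon=\alpha+\varepsilon\tau_0 .\tag{11}$$

*The Hessian of $W$ transverse to this torus is nondegenerate.*

The torus is the infinite-temperature double cone. The masses of its soft modes are set by the linearized collision operator $\mathcal L$, defined by

$$\langle\varphi,\mathcal L\varphi\rangle=t^{-2}{\sum}'r_1r_2r_3r_4(\varphi_1+\varphi_2-\varphi_3-\varphi_4)^2.$$

Relaxation operators play a similar role in the hydrodynamic theory of the SFF [10]. The masses at the standard saddle are instead

$$\mu_\varepsilon=\frac{2\eta|\varepsilon|r_\varepsilon}t+g^2w\,\frac{4r_\varepsilon\,\mathrm{sgn}\,\varepsilon}{t^2}\;\mathrm{Im}\!\!\sum_{\varepsilon+\varepsilon_2=\varepsilon_3+\varepsilon_4}\;\prod_{j=2}^4(R_j+ir_j\,\mathrm{sgn}\,\varepsilon_j).\tag{12}$$

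**Theorem 3.** *Fix $\delta>0$. Below, $|\vartheta|\le\delta$, $\phi_N$ is the critical value of $\Psi$ near the stated saddle, $g\neq0$ is small enough, and $N$ is large enough given $g$.*

*(a) Let $t\in\mathcal T$ and $t\ge t_1$. There is an $x_0>0$ such that for all complex $|\eta|\le x_0g^2$ the torus (11) dominates, and*

$$\frac{K(\eta,t)}{K_0(t)}=(1+\vartheta)\,\frac{2\pi\,2^{-m}m\sqrt{(m^2-1)/12}}{\sqrt{\det'\mathcal L\,\det(\mathcal L+2\mathcal B)}}\;\frac{e^{N\phi_N(\eta)}}{(Ng^2w)^{m-1}} .\tag{13}$$

*The prime omits the two zero eigenvalues. The function $\phi_N$ is holomorphic in $\eta$, and $|\phi_N-g^2wW_*|\le\delta g^2$.*

*(b) For every $t$ there is an $x_1\ge0$ such that, for each fixed $x>x_1$ and $\eta=xg^2w$, the standard saddle dominates and*

$$\frac{K(\eta,t)}{K_0(t)}=(1+\vartheta)\,e^{N\phi_N}\prod_{|\varepsilon|<2}\frac1{2N\mu_\varepsilon}.\tag{14}$$

*For $t$ slightly above $\pi/2$ one may take $x_1=0$.*

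*(c) For periodic $V$, in both cases $\phi_N=\phi+O(1/N)$ with $\phi$ independent of $N$. Moreover $K_0\asymp N^me^{Nf_0}$.*

Part (b) proves the dephasing mechanism of Ref. [5] in the range where that saddle dominates, and gives the mass explicitly. Parts (a) and (c) give Eq. (2). They show that, at the times in (a), the limit $\eta\to0^\pm$ does not select the standard saddle. They also show that $K$ has no zeros in a disc around $\eta=0$ whose radius does not depend on $N$ (see Ref. [11] for the role of such zeros). For periodic $V$, the order parameter $N^{-1}\partial_\eta\ln K$ thus converges uniformly near $\eta=0$, and the two limits commute. The surviving factor $N$ consists of one $\sqrt N$ for charge conservation and one for energy conservation.

In conclusion, interactions of fixed weak strength remove the exponential ramp in a strictly unitary system, at arbitrarily long times. Spontaneous breaking of unitarity is not needed for this. Our results have three limitations. The time is fixed as $N\to\infty$ and the admissible coupling depends on it, so we do not derive the linear ramp or Wigner–Dyson statistics. At general times outside $\mathcal T$ we do not identify the maximizer of $W$. Interactions with a Hartree–Fock part are not covered.

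---

# Supplemental Material

Section I proves Theorem 1, Sec. II proves Theorem 2, and Sec. III proves Theorem 3.

## I. Reduction of the interacting model to classical spins

In this section $C$ and $c$ depend only on $t$, while $C_L$ and $c_L$ may also depend on a frequency cutoff $L$. For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm.

### A. Preliminaries

Let $\beta_a=\eta+iat$ for $a=\pm$, with $|\eta|\le\frac12$, and put $b=t+1$. Let $z=(a,\tau)$ range over $\Gamma=\{\pm\}\times[0,1]$. From now on $\langle\cdot\rangle$ is the Gaussian Grassmann expectation with

$$\langle\psi_i(z)\bar\psi_j(z')\rangle=\delta_{ij}G_0(z,z'),\qquad G_0=\tfrac12\beta_a\delta_{aa'}\,\mathrm{sgn}(\tau-\tau'),\qquad\mathrm{sgn}\,0=0 .$$

The field $\bar\psi$ represents $\beta_a\psi^\dagger$. Apart from the factors $\beta_a$, the expectation of a monomial is the normalized trace of a time-ordered product of fermion operators, antisymmetrized at equal times. It is therefore at most $b^n$ in modulus, where $n$ counts the fields $\bar\psi$.

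We use series in the fields whose coefficients are finite measures in the time variables. The norm is total variation, with a weight $b$ for each $\bar\psi$. These series form a Banach algebra on which $\langle\cdot\rangle$ has norm one. This justifies the expansions and Gaussian integrals below.

By tracelessness, the interaction equals its antisymmetrized form. The hopping term differs from its antisymmetrized form by $\frac12\mathrm{tr}\,h$. The Dyson series gives

$$4^{-N}\,\mathrm{Tr}\,e^{-\beta_+H}\,\mathrm{Tr}\,e^{-\beta_-H}=\Big\langle\exp\Big(-\sum_{ij}h_{ij}\!\int_\Gamma\bar\psi_i\psi_j-\eta\,\mathrm{tr}\,h+\mathcal V\Big)\Big\rangle,$$

$$\mathcal V=-\frac g2\sum_{ijkl}V_{ij;kl}\int_\Gamma\beta_a^{-1}\bar\psi_i\bar\psi_j\psi_k\psi_l .$$

Let $B_i$ be the kernel $\psi_i(z)\bar\psi_i(z')$ and $B=\sum_iB_i$. Averaging over $h$ replaces the first two terms in the exponent by

$$-\frac1{2N}\mathrm{tr}\,B^2+\frac\eta N\sum_i\int_\Gamma\bar\psi_i\psi_i+\frac{\eta^2}2 .$$

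In the basis of modes $e^{-ia\varepsilon t\tau}$ on branch $a$, the covariance is $G_0=-Z^{-1}$. Here $Z$ is diagonal with entries $\varepsilon t/(t-ia\eta)$. Let $\Pi$ project onto the low modes $|\varepsilon|\le L$, where $L>2$. Let $n_L$ be its rank, and put

$$\mathcal PT=T-\Pi T\Pi,\qquad\kappa^2=\sum_{|\varepsilon|>L}(\varepsilon t)^{-2}.$$

We decouple only the term $\mathrm{tr}(\Pi B\Pi B)$, using a Hermitian $n_L\times n_L$ matrix $Y$. This is the familiar step for averages of characteristic polynomials [12]. The integrand is entire with Gaussian decay, so we may shift $iY$ to $Q=R+iY$, where $R=\mathrm{diag}(R_\varepsilon)$. The exact result is

$$K=4^N\Big(\frac N{2\pi}\Big)^{n_L^2/2}\int dY\,e^{N\,\mathrm{tr}\,Q^2/2}\,\Xi(Q),\tag{S1}$$

$$\Xi(Q)=\Big\langle\exp\Big(\sum_i\bar\psi_iQ\psi_i+\sum_{i<j}\ell_{ij}+\sum_iu_i+\mathcal V\Big)\Big\rangle,$$

where

$$\ell_{ij}=-\frac1N\mathrm{tr}(B_i\mathcal PB_j),\qquad u_i=\frac1N\Big[-\tfrac12\mathrm{tr}(B_i\mathcal PB_i)+\eta\!\int_\Gamma\bar\psi_i\psi_i+\frac{\eta^2}2\Big].$$

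For a single site, $d(Q)\equiv\langle e^{\bar\psi Q\psi}\rangle=\det(1+Z^{-1}Q)$. The normalized expectation with this weight has covariance $G_Q=-(Z+Q)^{-1}$, where $Q$ is extended by zero to the high modes. The norm of $\bar\psi Q\psi$ is at most $2b\|Q\|$, uniformly in $L$.

### B. Cluster expansion for the interaction and the high modes

Let $\Lambda$ be a large constant depending only on $t$, to be fixed in Sec. I.D. Put

$$\Omega=\{Q:\ \|Q\|<\Lambda,\ |d(Q)|_{\eta=0}>1/\Lambda\}.$$

**Lemma 1.** *There are $\eta_1,g_1>0$, independent of $L$, such that the following holds for large $L$, $N\ge N_0(L)$, and complex $|\eta|<\eta_1$, $|g|<g_1$. On $\Omega$,*

$$\Xi=d^N\,p_N(Q,\eta)\,e^{Nc_N(\eta)+N\Phi_N(Q,\eta,g)}.\tag{S2}$$

*All these functions are holomorphic, with $|\ln p_N|\le C_L$ and $|c_N|\le C\kappa$. Moreover $\Phi_N=g^2\Phi_N^{(2)}+O(g^3)$ uniformly, and*

$$|\Phi^{(2)}_N-w\mathcal W(Q)|\le C\kappa+\frac{C_L}N,\qquad\mathcal W(Q)=\frac12\iint_{\Gamma^2}\frac{G_Q(z,z')^2\,G_Q(z',z)^2}{\beta_a\beta_{a'}}.\tag{S3}$$

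*For every $Q$,*

$$|\Xi|\le\big(|d|+\Lambda^{-1}e^{2b(\|Q\|-\Lambda)}\big)^N.\tag{S4}$$

*Proof.* **Bound on one term.** Expand the exponential in three kinds of *bonds*: the lines $\ell_{ij}$, the one-site terms $u_i$, and the vertices of $\mathcal V$. Consider a collection of bonds with multiplicities $n_e$ that touches the set of sites $X$. Its amplitude is the expectation of $\prod_e e^{\,n_e}/n_e!$ (a product of powers of the bonds $e$) times the factors $e^{\bar\psi_iQ\psi_i}$ for $i\in X$. We claim

$$|\text{amplitude}|\le\kappa^{\nu}\,e^{2b\|Q\||X|}\prod_e\frac{\omega_e^{n_e}}{n_e!}.\tag{S5}$$

Here $\nu$ counts the sites touched by a line. The weights $\omega_e$ are $C/N$ for a line, $C_L/N$ for a one-site term, and $C|g||V_{ij;kl}|$ for a vertex.

Fix the times in all vertices and one-site terms. The expectation then factorizes over sites, up to a sign. A site with $p$ line ends and $q$ further fields contributes a function $T$ on $\Gamma^{2p}$, bounded pointwise by $b^{p+q}e^{2b\|Q\|}$. Each line contracts two such functions through the orthogonal projection $\mathcal P$, which we may place at both of its ends.

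Applying $\mathcal P$ at one end restricts one of the two fields there to high modes. By Wick's rule, this field cannot contract with $e^{\bar\psi Q\psi}$. It contracts with one of at most $p+q$ other fields, through a kernel of $L^2$ norm at most $b\kappa$. Hence for $p\ge1$,

$$\|\mathcal PT\|_{L^2}\le2(p+q)\,\kappa\,(2b)^{p+q}e^{2b\|Q\|}\le\kappa\,(8b)^{p+q}e^{2b\|Q\|}.$$

No line joins a site to itself. By repeated use of Cauchy–Schwarz, the full contraction is thus bounded by the product of these norms. Integrating the fixed times proves (S5).

**Convergence.** Let $\theta$ be small, put $g_1=\theta^4$, and take $\kappa\le\theta$ and $N\ge C_L/\theta$. We can then extract a factor $\theta$ from (S5) for every site of $X$. The remaining weights $\omega_e'$ obey $\sum_{e\ni i}2\omega_e'\le A$, where $A$ depends only on $t$. The spare factor 2 is used in Sec. I.E. We choose $\theta$ so that

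$$2\Lambda\theta\,e^{2b\Lambda+A+2}\le\tfrac14 .$$

The collections with support $X$ have total remaining weight at most $e^{A|X|}$. Summing over $X$, with a factor $|d|$ for each untouched site, gives (S4).

On $\Omega$, a Cauchy estimate gives $|d|>1/(2\Lambda)$ for $|\eta|<\eta_1$, uniformly in $L$. Let $\zeta(X)$ be $d^{-|X|}$ times the sum of the connected amplitudes with support $X$. Then $\Xi/d^N=\mathcal Z(\zeta)$, the partition function of a gas of disjoint sets with activities $\zeta$.

Place independent Poisson numbers of bonds with means $\omega'_e$. The component of site $i$ is a given connected collection with probability at least $e^{-A|X|}\prod_e\omega_e'^{\,n_e}/n_e!$. These probabilities sum to at most one, so

$$\sum_{X\ni i}|\zeta(X)|\,e^{2|X|}\le\tfrac14 .$$

Put $\|\zeta\|=\max_i\sum_{X\ni i}|\zeta(X)|e^{|X|}$. By the Kotecký–Preiss theorem [13], $\mathcal Z$ is nonzero for $\|\zeta\|\le1$, and has a holomorphic logarithm with $|\ln\mathcal Z|\le N$. Cauchy's estimate then gives

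$$|\ln\mathcal Z(\zeta)-\ln\mathcal Z(\zeta')|\le CN\|\zeta-\zeta'\|\qquad(\|\zeta\|,\|\zeta'\|\le\tfrac14).\tag{S6}$$

**The case $g=0$.** Define $\zeta^{\rm h}$ by dropping the $u_i$ and keeping in each line only the part with four high fields. High and low fields are independent, and the high covariance does not involve $Q$. So $\zeta^{\rm h}$ is independent of $Q$, and $\|\zeta^{\rm h}\|\le C\kappa$.

A tree of lines has the same amplitude in $\zeta$ and in $\zeta^{\rm h}$. To see this, cut one line. On all sites on one side of the cut, multiply the high fields $\psi,\bar\psi$ by $e^{i\alpha},e^{-i\alpha}$. This preserves the expectation and all other lines. It multiplies the mixed high–low parts of the cut line by $e^{\pm i\alpha}$, so these parts contribute zero.

Every other connected collection contains a term $u_i$, or a line whose removal keeps it connected. Such a line costs $C/N$ and has at most $|X|^2\le e^{|X|}$ positions. Thus $\|\zeta-\zeta^{\rm h}\|\le C_L/N$. By (S6), Eq. (S2) holds at $g=0$ with $Nc_N=\ln\mathcal Z(\zeta^{\rm h})$.

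**Dependence on $g$.** Define $N\Phi_N$ as the change of $\ln\mathcal Z$ between coupling $0$ and coupling $g$. Then $|\Phi_N|\le2$. The weight at $g=0$ is invariant under $U(N)$ rotations of the site index. The first-order term is therefore proportional to $\sum_{ij}V_{ij;ji}=0$.

Deleting all lines and one-site terms changes $\zeta$ by at most $C\kappa+C_L/N$ in norm, uniformly for $|g|<g_1$. By (S6) and Cauchy's estimate in $g$, it changes $\Phi_N^{(2)}$ by the same order. What remains is $\langle\mathcal V^2\rangle/(2Ng^2)$ in the Gaussian state with covariance $\delta_{ij}G_Q$. Contractions inside a vertex vanish by tracelessness. The four remaining contractions give $w\mathcal W(Q)$. ∎

### C. The saddle points

Put $\mathcal A(Q,\eta)=\frac12\mathrm{tr}\,Q^2+\ln d(Q)$. Let $\boldsymbol\sigma$ denote the Pauli matrices in replica space.

**Lemma 2.** *At $\eta=0$, the maximum of $\mathrm{Re}\,\mathcal A(R+iY)$ is attained exactly when $Y$ is diagonal in $\varepsilon$, with replica blocks*

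$$Y_\varepsilon=r_\varepsilon\,\mathbf S_\varepsilon\cdot\boldsymbol\sigma\qquad\text{or}\qquad Y_\varepsilon=\pm r_\varepsilon\mathbb 1 .$$

*These points are critical points of $\mathcal A$. Near them, $\mathrm{Re}\,\mathcal A$ decreases at least quadratically in the distance to this set.*

*Proof.* Let $D=\mathrm{diag}\,\max(1,|\varepsilon+R_\varepsilon|)$. Its entries are $1$ in the band and exceed $1$ outside. Write

$$T=D^{-1/2}(Z+Q)D^{-1/2}=\mathsf e+i\tilde Y.$$

Here $\mathsf e$ is diagonal, equal to $\varepsilon/2$ in the band and to $\mathrm{sgn}\,\varepsilon$ outside. Let $\lambda_j$ be the eigenvalues of $T^\dagger T$. Since $\sum_j\lambda_j=\mathrm{tr}\,\mathsf e^2+\mathrm{tr}\,\tilde Y^2$,

$$\mathrm{Re}\,\mathcal A=\text{const}-\tfrac12\big(\mathrm{tr}\,Y^2-\mathrm{tr}\,\tilde Y^2\big)-\tfrac12\sum_j(\lambda_j-1-\ln\lambda_j).$$

Both subtracted terms are nonnegative. The first controls the squared norm of all entries of $Y$ that have an index outside the band. The second locally controls $\|T^\dagger T-1\|^2=\|TT^\dagger-1\|^2$.

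Together they control $\|[\mathsf e,Y]\|^2$ and $\|Y^2-r^2\|^2$ in the band. Distinct energies have distinct $\mathsf e$, and $r_\varepsilon>0$ there. This gives the stated set and the quadratic decrease. On this set $Q(Z+Q)=-1$, which is the equation $\partial_Q\mathcal A=0$. ∎

The *main* component, in which every block in the band is a spin, is $(S^2)^m$. On it $\mathcal A$ takes a real value $\mathcal A_*$, with

$$e^{\mathcal A_*}=\prod_{|\varepsilon|<2}\frac{e^{R_\varepsilon^2-r_\varepsilon^2}}{\varepsilon^2}\prod_{2<|\varepsilon|\le L}\frac{e^{R_\varepsilon^2}}{(1+R_\varepsilon^2)^2}.$$

Since $R_\varepsilon=O(1/\varepsilon)$, the quantities $\mathcal A_*$ and $\|R\|$ are bounded uniformly in $L$. A component with $k\ge1$ scalar blocks has dimension $2(m-k)$.

At any saddle, write the diagonal entries as $Q_{++}=R+irs$ and $Q_{--}=R-irs'$. This defines two spin configurations $S$ and $S'$. They agree on the spin blocks and lie at opposite poles on the scalar blocks.

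At $\eta=0$ we have $\partial_\eta Z=ia\varepsilon/t$ and $(Z+Q)^{-1}=-Q$. Therefore

$$\partial_\eta\mathcal A=\tfrac12[M(S)+M(S')].$$

Also $G_Q=Q$ on the low modes, while $G_Q=R_\varepsilon+O(|\varepsilon|^{-3})$ on the high ones. With $\beta_a\beta_{a'}=-aa't^2$, Fourier transformation of (S3) gives

$$\mathcal W=-\frac1{2t^2}\sum_{aa'}aa'\,{\sum}'\,G_{aa'}(\varepsilon_1)G_{aa'}(\varepsilon_2)G_{a'a}(\varepsilon_3)G_{a'a}(\varepsilon_4).$$

Let $L\to\infty$. On the main component $\mathcal W\to W(S)$, uniformly on bounded complex neighborhoods. On the other components $\mathrm{Re}\,\mathcal W\to\frac12[W(S)+W(S')]$.

### D. Integration over the massive modes

We use the saddle-point method in the following standard form. Let $F_0$ be holomorphic near $0\in\mathbb C^p$, with $F_0(0)=F_0'(0)=0$ and $\mathrm{Re}\,F_0(v)\le-c|v|^2$ on a small real ball. Let $F$ be holomorphic and sufficiently close to $F_0$ on a fixed complex neighborhood of the ball. Then $F$ has a unique critical point $v_*$ near $0$. For bounded holomorphic $q$, shifting the ball by $v_*$ gives, uniformly,

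$$\int q\,e^{\lambda F}dv=\Big(\frac{2\pi}\lambda\Big)^{p/2}e^{\lambda F(v_*)}\Big[\frac{q(v_*)}{\sqrt{\det(-F''(v_*))}}+O(\lambda^{-1})\Big].\tag{S7}$$

On the contour, $|e^{\mathrm{tr}\,Q^2/2}|=e^{\|R\|^2-\|Q\|^2/2}$. By (S4), we can fix $\Lambda$ independently of $L$ so that the part of (S1) outside $\Omega$ is exponentially small relative to $4^Ne^{N(\mathcal A_*-1)}$. We also take $\Lambda$ so large that $\Omega$ contains an $L$-independent complex neighborhood of the saddle set.

Inside $\Omega$, use (S2). The exponent $\mathcal A+c_N+\Phi_N$ differs from its value at $\eta=g=0$ by at most $C_L(|\eta|+g^2)$. By Lemma 2, for small $\eta$ and $g$ only tubular neighborhoods of the saddle components matter. The relative error is $O(e^{-c_LN})$.

Each component is an orbit of the group $\prod_{|\varepsilon|<2}U(2)$, which leaves $\mathcal A(\cdot,0)$ invariant. Use the coordinates $Q=U(Q_0+iv)U^{-1}$, with $v$ normal to the orbit at a base point $Q_0$. The Jacobian is a polynomial in $v$, independent of $U$.

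Apply (S7) to the $v$ integral. A component with $k$ scalar blocks has $n_L^2-2(m-k)$ normal directions. It therefore contributes

$$4^Ne^{N[\mathcal A_*+c_N(0)]}\,N^{m-k}\int dS\,\tilde P(S)\,e^{N\Psi(S)},\qquad|\tilde P|\le C_L .$$

The construction is holomorphic in $\eta$, and in $U$ on an $L$-independent complex neighborhood of the group. This defines $\mathcal U$. Since $v_*=O_L(|\eta|+g^2)$, the critical value is

$$\Psi=i\cdot\text{const}+\eta\,[\partial_\eta\mathcal A+c_N'(0)]+g^2\Phi_N^{(2)}+O_L(|\eta|^2+|\eta|g^2+|g|^3).$$

The derivatives are evaluated on the orbit at $\eta=0$. The constant is real and vanishes on the main component. By Cauchy's estimate, $|c_N'(0)|\le C\kappa$.

Given $\delta$, first choose $L$ large, then $g_0$ small and $N_0$ large. Equation (S3) and Sec. I.C now give $|\Psi-E|\le\delta(|\eta|+g^2)$ on $\mathcal U$. On the other components they give $\mathrm{Re}\,\Psi\le\bar E+\delta(|\eta|+g^2)$.

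At $\eta=g=0$ the group commutes with $Z$ and $\Pi$, so it leaves the whole integrand of (S1) invariant. Hence $\tilde P$ is constant on the main component, with modulus bounded above and below. This shows

$$K_0\asymp N^m\,4^N\,\big|e^{N[\mathcal A_*+c_N(0)]}\big| .\tag{S8}$$

Dividing by $K_0$ gives Eq. (6) and the bound on $P$. The error $O(e^{-c_LN})$ is absorbed in $\mathcal R$.

Finally, a phase rotation or a time translation of one replica is an exact symmetry of (S1), for all $\eta$ and $g$. It preserves the normal bundle and acts on the spins by $\varphi_\varepsilon\to\varphi_\varepsilon+\alpha+\varepsilon\tau_0$. This completes the proof of Theorem 1. ∎

### E. Thermodynamic limit for periodic interactions

**Lemma 3.** *For periodic $V$, the function $N^{-1}\ln\mathcal Z$ converges uniformly on $\Omega$, with error $O_L(1/N)$.*

*Proof.* We use the polynomial method of Ref. [14]. Multiply every bond by $\lambda$. The estimates of Sec. I.B hold for $|\lambda|\le2$. So the coefficient $q_n(N)$ of $\lambda^n$ in $N^{-1}\ln\mathcal Z$ obeys $|q_n(N)|\le2^{-n}$.

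The amplitude of $n$ bonds is $N^{-j}$, with $j\le n$, times a function of the pattern of coinciding sites. Once $N$ exceeds a fixed multiple of $n$, the number of placements with a given pattern is a polynomial in $N$, by inclusion–exclusion. Being bounded, $q_n(N)$ is then a polynomial $\hat q_n(1/N)$ of degree at most $n+1$.

Let $N_n$ be a sufficiently large multiple of $(n+1)^2$. On $[0,1/N_n]$, Markov's inequality gives

$$\sup|\hat q_n'|\le2(n+1)^2N_n\sup|\hat q_n|.$$

The points $1/N$ in this interval are spaced by at most $N_n^{-2}$, so $\sup|\hat q_n|\le2^{1-n}$. Thus $|q_n(N)-\hat q_n(0)|=O(n^42^{-n}/N)$ for $N\ge N_n$. For smaller $N$ the same bound is trivial. Summing over $n$ proves the lemma. ∎

By (S2), both $c_N$ and $\Phi_N$ converge with error $O(1/N)$, and hence so does $\Psi$. With (S8), this gives $K_0\asymp N^me^{Nf_0}$.

## II. Energy of the soft modes

In this section constants do not depend on $t$.

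### A. Collision integral and band-edge term

Define $\mathsf a,\mathsf b,\mathsf c$ and $i\mathsf p$ as the sums $\frac2t\sum_\varepsilon(\cdots)e^{-i\varepsilon\tau}$ of $r_\varepsilon s_\varepsilon$, $r_\varepsilon S_\varepsilon^+$, $r_\varepsilon$ and $R_\varepsilon$, respectively. The functions $\mathsf c$ and $\mathsf p$ are real. Expanding the square in Eq. (8) gives

$$\mathcal C=t^{-2}{\sum}'r_1r_2r_3r_4\big[(1+s_1)(1+s_2)(1-s_3)(1-s_4)-S_1^+S_2^+S_3^-S_4^-\big].$$

By Parseval's identity,

$$W=\frac t{16}\int_0^t\big[|\mathsf b|^4-(\mathsf p^2-|\mathsf a|^2)^2+4\mathsf p^2(\mathrm{Im}\,\mathsf a)^2\big]d\tau,$$

$$\mathcal C=\frac t{16}\int_0^t\big[(\mathsf c^2-|\mathsf a|^2)^2-4\mathsf c^2(\mathrm{Im}\,\mathsf a)^2-|\mathsf b|^4\big]d\tau .$$

Adding these proves Eq. (10), with

$$W_*=\frac t{16}\int_0^t(\mathsf c^4-\mathsf p^4)\,d\tau,\qquad\mathcal B[s]=\frac t8\int_0^t(\mathsf c^2-\mathsf p^2)\big[|\mathsf a|^2+2(\mathrm{Im}\,\mathsf a)^2\big]d\tau .\tag{S9}$$

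Let $\hat\rho(\tau)=J_1(2\tau)/\tau$ be the Fourier transform of the semicircle law. For all real $\varepsilon$,

$$\int_0^\infty\hat\rho(\tau)\,e^{i\varepsilon\tau}d\tau=r_\varepsilon-iR_\varepsilon .\tag{S10}$$

Put $\mathsf u(\tau)=\sum_{l\ge0}(-1)^l\hat\rho(\tau+lt)$. Comparing Fourier coefficients on $(0,t)$ gives $\mathsf c=\mathsf u(\tau)-\mathsf u(t-\tau)$ and $\mathsf p=\mathsf u(\tau)+\mathsf u(t-\tau)$. The integrands are symmetric under $\tau\to t-\tau$, so

$$\mathcal B[s]=-t\int_0^{t/2}\mathsf u(\tau)\,\mathsf u(t-\tau)\big[|\mathsf a|^2+2(\mathrm{Im}\,\mathsf a)^2\big]d\tau .\tag{S11}$$

For large $\tau$, $\hat\rho=\pi^{-1/2}\tau^{-3/2}\cos(2\tau-3\pi/4)+O(\tau^{-5/2})$. On $[0,t/2]$ we therefore have $|\mathsf u(\tau)|\le C(1+\tau)^{-3/2}$ and $|\mathsf u(t-\tau)|\le Ct^{-3/2}$. At fixed $\tau$, as $t\to\infty$,

$$\mathsf u(\tau)\to\hat\rho(\tau),\qquad-t^{3/2}\,\mathsf u(t-\tau)=\pi^{-1/2}\,\mathrm{Re}[\chi(t)e^{-2i\tau}]+o(1).\tag{S12}$$

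Put $\|s\|^2=\frac2t\sum_\varepsilon r_\varepsilon s_\varepsilon^2\le C$. Cauchy–Schwarz gives $|\mathsf a|\le C\|s\|$. Hence $|W_*|\le Ct^{-1/2}$ and $|\mathcal B[s]|\le Ct^{-1/2}\|s\|^2$.

### B. The global maximum at long times

We first describe $\mathcal T$. We have $\chi=e^{-3\pi i/4}\,\mathrm{Li}_{3/2}(q)$ with $q=-e^{2it}$, and

$$\mathrm{Li}_{3/2}(q)=\frac1{\Gamma(3/2)}\int_0^\infty\frac{\sqrt x\,q}{e^x-q}\,dx.$$

So $\mathrm{Im}\,\mathrm{Li}_{3/2}(q)$ has the sign of $\mathrm{Im}\,q$, and $\mathrm{Li}_{3/2}(\pm1)$ has the sign $\pm$. Thus $\chi$ never vanishes. As $t$ goes from $0$ to $\pi/2$, its argument moves continuously from $\pi/4$ to $5\pi/4$, crossing the sector in Eq. (9). The times with an energy at the band edge have $q=1$ and lie outside $\mathcal T$.

**Lemma 4.** *Let $\chi\ne0$ satisfy $0\le-3\,\mathrm{Re}\,\chi\le\mathrm{Im}\,\chi$. For every nonzero finite real measure $\mu$ on $[-2,2]$, with Fourier transform $\hat\mu$,*

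$$I[\mu]=\int_0^\infty\hat\rho(\tau)\,\mathrm{Re}[\chi e^{-2i\tau}]\,\big[|\hat\mu|^2+2(\mathrm{Im}\,\hat\mu)^2\big]d\tau>0 .$$

*Proof.* Split $\mu$ into its even and odd parts. Then $I=J[\mu_{\rm even}]+3J[\mu_{\rm odd}]$, where $J[\nu]=\iint k(|\varepsilon-\varepsilon'|)\,d\nu\,d\nu'$. By (S10), for $0\le\omega\le4$,

$$k=k_1\,\mathrm{Im}\,\chi-k_2\,|\mathrm{Re}\,\chi|,\qquad k_1=1-\tfrac14\sqrt{\omega^2+4\omega},\qquad k_2=\tfrac14\sqrt{4\omega-\omega^2}.$$

We show that all cosine coefficients of $k$ on $[0,4]$ are positive, following Pólya's convexity argument.

By concavity of the square-root term, the mean of $k_1$ is at least $1-\sqrt3/2$. The mean of $k_2$ is $\pi/8$. Since $1-\sqrt3/2>\pi/24$, the mean of $k$ is positive. For $n\ge1$,

$$\int_0^4k\cos\frac{\pi n\omega}4\,d\omega=\frac4{\pi n}\int_0^4(-k')\sin\frac{\pi n\omega}4\,d\omega .$$

The function $-k_1'$ is positive and strictly decreasing, so its contribution is positive. The function $k_2'$ is decreasing, so $-k_2$ contributes a nonnegative amount for even $n$. For odd $n$ it contributes zero, by its symmetry about $\omega=2$.

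A continuous function with positive Fourier coefficients has an absolutely convergent Fourier series. So $J[\nu]$ is a positive combination of all the $|\hat\nu(\pi n/4)|^2$. It vanishes only for $\nu=0$. ∎

We also need a lower bound on $\mathcal C$. From Sec. II.A,

$$\mathcal C\ge\frac t{16}\int_0^t(\mathsf c^4-|\mathsf b|^4)\,d\tau-\frac{3t}8\int_0^t\mathsf c^2|\mathsf a|^2d\tau .$$

The first term equals $t^{-2}\sum'r_1r_2r_3r_4\,(1-\mathrm{Re}\,S_1^+S_2^+S_3^-S_4^-)$. The bracket is at least $1-|S_1^+|\ge s_1^2/2$. For $\varepsilon_1\ge0$, keep only the terms with $\varepsilon_3,\varepsilon_4\in[\frac14,\frac34]$, and use the mirror choice for $\varepsilon_1<0$. Then $|\varepsilon_2|\le\frac32$, so for large $t$ the inner sum of $r_2r_3r_4$ is at least $ct^2$. This yields

$$\frac{\mathcal C(S)}t\ge c\|s\|^2-C\int_0^{t/2}\frac{|\mathsf a(\tau)|^2}{(1+\tau)^3}\,d\tau .\tag{S13}$$

**Lemma 5.** *There are $t_1,c>0$ such that, for $t\in\mathcal T$ with $t\ge t_1$ and for all $S$,*

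$$\mathcal C(S)+\mathcal B[s]\ge c\,t^{-1/2}\|s\|^2 .$$

*Proof.* Suppose not. Then there are times $t_j\to\infty$ in $\mathcal T$ and configurations with $s\ne0$ for which $\mathcal C+\mathcal B<j^{-1}t_j^{-1/2}\|s\|^2$. Consider the measures

$$\mu_j=\frac2{t_j\|s\|}\sum_\varepsilon r_\varepsilon s_\varepsilon\,\delta_\varepsilon .$$

They have bounded total variation, and $\hat\mu_j=\mathsf a/\|s\|$. Pass to a subsequence along which $\mu_j\to\mu$ weakly and $\chi(t_j)\to\chi$. The limit $\chi$ satisfies the hypothesis of Lemma 4.

The bound on $\mathcal B$ gives $\mathcal C\le Ct_j^{-1/2}\|s\|^2$. By (S13) and dominated convergence, $\int_0^\infty(1+\tau)^{-3}|\hat\mu|^2d\tau>0$. So $\mu\ne0$.

By (S11), (S12) and dominated convergence,

$$t_j^{1/2}\,\mathcal B/\|s\|^2\to\pi^{-1/2}I[\mu]>0 .$$

Since $\mathcal C\ge0$, this is a contradiction. ∎

By Lemma 5, $W\le W_*$, with equality exactly when $s=0$ and $\mathcal C=0$. The quadruples $(\varepsilon-2\pi/t,\,\varepsilon+2\pi/t,\,\varepsilon,\,\varepsilon)$ force the phases to be linear in $\varepsilon$. This is the torus (11). Expanding Eq. (8) around it gives

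$$W=W_*-\tfrac12\langle\varphi,\mathcal L\varphi\rangle-\tfrac12\langle s,(\mathcal L+2\mathcal B)s\rangle+\text{higher orders}.\tag{S14}$$

The kernel of $\mathcal L$ is spanned by $1$ and $\varepsilon$, which are the directions along the torus. By Lemma 5, $\mathcal L+2\mathcal B>0$. This proves Theorem 2. ∎

### C. The two-spin case

For $\pi/2<t<3\pi/2$ the band contains two energies $\pm\pi/t$, with a common value $r$. Put $p_0=\sum_\varepsilon R_\varepsilon^2$ and $p_1=\sum_\varepsilon R_\varepsilon R_{\varepsilon+2\pi/t}$. In the Parseval formula for $W$ the quartic terms cancel, leaving

$$t^2W=\text{const}+2r^2\big[(2p_0-p_1-3r^2)(s_1^2+s_2^2)-2(p_0-2p_1)\,s_1s_2\big].$$

As $t\downarrow\pi/2$ we have $r\to0$ and $R_{\pm\pi/t}\to\mp1$. Since $|R_\varepsilon|\le2/|\varepsilon|$, in this limit

$$p_1\le-1+2\sum_{n\ge0}\frac4{(4n+2)(4n+6)}=0 .$$

So both coefficients in parentheses are positive for $t$ slightly above $\pi/2$. The maxima of $W$ are then the standard configuration and its reverse, and both are nondegenerate.

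## III. The SFF at fixed coupling

We prove Theorem 3 by applying Theorem 1 with a small error parameter $\delta'$. It is essential here that $\mathcal U$ does not depend on $\delta'$.

**Part (a).** For $|\eta|\le x_0g^2$, the function $\Psi/(g^2w)$ differs from $W$ on $\mathcal U$ by $O(x_0+\delta')$. By Theorem 2, $W\le W_*-c$ outside a neighborhood of the torus. This includes every configuration with a spin at a pole. For small $x_0$ and $\delta'$, that region and the remainder $\mathcal R$ are therefore smaller than the torus contribution by a factor $e^{-c'Ng^2}$.

Near the torus, the integrand is constant along the two symmetry directions. Apply (S7) to the other $2m-2$ directions, with $\lambda=Ng^2w$. The Hessian is that of (S14), up to $O(x_0+\delta')$. The critical value $\phi_N$ is holomorphic in $\eta$. The measure is $\prod_\varepsilon ds_\varepsilon\,d\varphi_\varepsilon/4\pi$, and the torus has area $(2\pi)^2m\sqrt{(m^2-1)/12}$. Collecting these factors gives Eq. (13).

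**Part (b).** The standard configuration is the unique maximum of $M$, and this maximum is nondegenerate. It is also a critical point of $W$, by rotation symmetry about the $z$ axis. So it is the unique, nondegenerate maximum of $xM+W$ for all $x$ above some $x_1$. Section II.C allows $x_1=0$ for $t$ slightly above $\pi/2$.

The two configurations in the definition of $\bar E$ differ by a reversed spin. Hence $\bar E\le\max E-cg^2$, and $\mathcal R$ is exponentially negligible.

The first term of $W$ in Eq. (5) is quartic in the transverse components. Differentiating the second term gives

$$E=\max E-\sum_\varepsilon\mu_\varepsilon(1-|s_\varepsilon|)+\text{higher orders},$$

with $\mu_\varepsilon$ as in Eq. (12). By (S7), each sphere contributes $1/(2N\mu_\varepsilon)$, which proves Eq. (14).

**Part (c).** By Sec. I.E, $\Psi$ converges on $\mathcal U$ with error $O(1/N)$. Its nondegenerate critical values converge at the same rate. The estimate for $K_0$ was proved in the same section. Equation (2) follows, with $f=f_0+\mathrm{Re}\,\phi$ for real $\eta$. ∎
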